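\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dif}{\mathrm{d}}

\title{Non-formal Homogeneous Spaces from Three-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62 (Primary), 57T15 (Secondary)}
\keywords{homogeneous space, non-formal manifold, irreducible manifold}

\begin{document}

\begin{abstract}
Amann proved that irreducible simply-connected compact homogeneous spaces which are not formal exist in all dimensions $d\geq 72$.

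We give a one-page proof, valid for all $d\geq 11$, which uses two families of quotients of $\SU(2)^k$ by a torus. As complements, we obtain non-formal quotients of special unitary groups for all $d\geq 45$, and we settle the dimensions below eleven.
\end{abstract}

\maketitle

\section*{Introduction}

The rational homotopy type of a quotient of compact Lie groups is encoded by finitely many polynomials. Often it is already determined by the cohomology algebra, as happens for symmetric spaces and for quotients of equal rank. The classical account \cite{GHV76} also contains examples where this fails. Multiplying one of them by spheres gives examples in all large dimensions, so it is natural to exclude products.

\begin{ques}
In which dimensions is there a simply-connected compact homogeneous space which is neither formal nor a product?
\end{ques}

\begin{defi}
A simply-connected closed manifold $M$ is \emph{formal} if there is a quasi-isomorphism $(\Lambda V,\dif)\to (H^*(M;\qq),0)$ from its minimal Sullivan model. It is \emph{irreducible} if it is not homotopy equivalent to a product of two closed manifolds of positive dimension.
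\end{defi}

An irreducible manifold is thus not diffeomorphic to a product, and every Riemannian metric on it is irreducible in the sense of de Rham.

Amann \cite[theorem E]{Ama} gave examples in all dimensions $d\geq 72$. His proof starts from circle bundles over Grassmannians and the Hard-Lefschetz theorem. Two further principles allow him to change the transitive group and the isotropy group, and ten families of quotients are then matched with the residues of $d$ modulo $16$.

Smaller examples are known. The non-formal seven-manifolds $\SU(2)^3/T^2$ occur in Parent's thesis \cite{Par96}; see also \cite[example 2.91]{FOT08} and \cite{Her}. The work closest to ours is that of Biswas, Fern\'andez, Mu\~noz and Tralle \cite[theorem 3.2]{BFMT}. In order to construct non-formal Sasakian manifolds in all odd dimensions $d\geq 7$, they use circle bundles over products of two-spheres. These are exactly our odd-dimensional examples. The underlying obstruction, that formality would force all cohomology into even degrees, is used both there and in \cite{Ama}. What we add is an even-dimensional family and a short proof that both families are irreducible. All these spaces are torus bundles of the kind studied by Wang and Ziller \cite{WZ90}.

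\medskip

Let $T$ be the standard torus of rank $r\geq 1$, so that $H^*(\B T)=\qq[x_1,\dots,x_r]$ with $\deg x_i=2$. We identify the character $t\mapsto t_1^{a_1}\cdots t_r^{a_r}$ with the linear form $\sum a_ix_i$. Let $k>r$, and let $\ell_1,\dots,\ell_k$ be characters with
\begin{equation}\label{weights}
\ell_1=x_1,\quad\dots,\quad \ell_r=x_r,\qquad \ell_{r+1}=x_1+\dots+x_r .
\end{equation}
We embed $T$ in $\SU(2)^k$ by letting the $i$-th component of $t$ be the diagonal matrix with entries $\ell_i(t),\ell_i(t)^{-1}$. The quotient
\[
M=\SU(2)^k/T
\]
is a simply-connected compact homogeneous space of dimension $3k-r$. Our only tool for the main theorem is

\begin{mainprop}\label{propA}
If the quadratic forms $\ell_1^2,\dots,\ell_k^2$ are linearly independent, then $M$ is non-formal and irreducible.
\end{mainprop}

Two choices of the characters then give Amann's theorem with a lower bound of eleven.

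\begin{main}\label{theoB}
For $d=7$, $d=9$ and every $d\geq 11$ there is a non-formal irreducible simply-connected compact homogeneous space of dimension $d$. It is rationally elliptic and carries a metric of non-negative sectional curvature.
\end{main}

The remaining two results are complements, and the proof of theorem \ref{theoB} does not use them. The word ``irreducible'' is not defined in \cite{Ama}, and the examples given there are quotients of the simple groups $\SU(N)$. For a reader who takes this to be its meaning, we also prove

\begin{main}\label{theoC}
For every $d\geq 45$ there is a simply-connected non-formal homogeneous space $\SU(N)/K$ of dimension $d$.
\end{main}

At the end of \cite[section 2]{Ama}, Amann asks for the dimensions in which non-formal irreducible elliptic manifolds exist. With irreducibility as defined above, this question and ours have the same answer.

\begin{main}\label{theoD}
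A non-formal irreducible simply-connected rationally elliptic closed manifold of dimension $d$ exists if and only if $d=7$ or $d\geq 9$. In these dimensions it can be chosen homogeneous.
\end{main}

We use the notation of \cite{FHT01}. In particular, for the minimal model $(\Lambda V,\dif)$ of a simply-connected closed manifold, $V^j$ is dual to $\pi_j\otimes\qq$. \textbf{Cohomology has rational coefficients unless others are displayed.}

\medskip

\noindent\textbf{Structure of the article.} Section \ref{sec1} proves proposition \ref{propA}, and section \ref{sec2} completes the proof of theorem \ref{theoB}. Section \ref{sec3} treats simple groups. The appendix deals with dimensions eight and ten, which gives theorem \ref{theoD}.

\section{A construction principle}\label{sec1}

We recall the Cartan model \cite[section 15(f)]{FHT01}. Let $K\subseteq G$ be compact connected Lie groups, and write $H^*(\B G)=\qq[c_1,\dots,c_k]$. Then $G/K$ has the Sullivan model $H^*(\B K)\otimes\Lambda\langle y_1,\dots,y_k\rangle$, where $\dif$ vanishes on $H^*(\B K)$ and $\dif y_i$ is the restriction of $c_i$.

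For $G=\SU(2)^k$, let $c_i$ be minus the second Chern class of the $i$-th factor. It restricts to $\ell_i^2$. So $M$ has the model
\begin{equation}\label{model}
\qq[x_1,\dots,x_r]\otimes\Lambda\langle y_1,\dots,y_k\rangle,
\qquad \deg y_i=3,\quad \dif x_i=0,\quad \dif y_i=\ell_i^2 ,
\end{equation}
which is minimal. We read off three facts.
\begin{itemize}
\item The rational homotopy of $M$ lies in degrees $2$ and $3$.
\item The $x_i$ form a basis of $H^2(M)$, and $\ell_i^2=0$ in $H^4(M)$.
\item $H^3(M)$ is the space of linear relations among the forms $\ell_i^2$.
\end{itemize}
Moreover $\chi(M)=0$, since $M$ fibres over $\SU(2)^k/T^k=(\s^2)^k$ with fibre a torus of dimension $k-r>0$.

\begin{proof}[\textsc{Proof of proposition \ref{propA}}]
The hypothesis says that $H^3(M)=0$.

\emph{Non-formality.} Suppose that $\varphi$ is a quasi-isomorphism from \eqref{model} to $(H^*(M),0)$. It is surjective, and $\varphi(y_i)\in H^3(M)=0$. Hence $H^*(M)$ is generated by the $\varphi(x_i)$ and lies in even degrees. This contradicts $\chi(M)=0$.

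\emph{Irreducibility.} Suppose that $M\simeq X\times Y$ with closed manifolds $X$, $Y$ of positive dimension. Both are simply-connected, so
\[
H^2(M)=H^2(X)\oplus H^2(Y).
\]
For $a\in H^2(X)$ and $b\in H^2(Y)$, the K\"unneth component of $(a+b)^2$ in $H^2(X)\otimes H^2(Y)$ is $2a\otimes b$. Thus a class of square zero lies in one of the two summands. By \eqref{weights} this applies to each $x_i$ and to $x_1+\dots+x_r$.

Say that this sum lies in $H^2(X)$. Its component in $H^2(Y)$, which is zero, is the sum of those $x_i$ which lie in $H^2(Y)$. As the $x_i$ form a basis, all of them lie in $H^2(X)$. Therefore
\begin{equation}\label{factor}
H^2(Y)=0 .
\end{equation}
Also $H^3(Y)\subseteq H^3(M)=0$. By the rational Hurewicz theorem, $Y$ has no rational homotopy in degrees $2$ and $3$. Being a factor of $M$, it has none in other degrees either. So $Y$ is rationally acyclic, which is impossible for a closed orientable manifold of positive dimension.
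\end{proof}

\section{Non-formal homogeneous manifolds from dimension eleven on}\label{sec2}

\begin{proof}[\textsc{Proof of theorem \ref{theoB}}]
For $r\geq 2$ take $k=r+1$. The forms
\[
x_1^2,\quad\dots,\quad x_r^2,\quad (x_1+\dots+x_r)^2
\]
are linearly independent, because only the last one involves $x_1x_2$. The dimension of $M$ is $2r+3=7,9,11,\dots$

For $r\geq 3$ take $k=r+2$ and $\ell_{r+2}=x_1-x_2$. The forms
\[
x_1^2,\quad\dots,\quad x_r^2,\quad (x_1+\dots+x_r)^2,\quad (x_1-x_2)^2
\]
are linearly independent, as one sees from the coefficient of $x_1x_3$ and then from that of $x_1x_2$. The dimension of $M$ is $2r+6=12,14,16,\dots$

In both cases proposition \ref{propA} applies. The model \eqref{model} is finitely generated, so $M$ is rationally elliptic. By O'Neill's formula, a bi-invariant metric on $\SU(2)^k$ induces a metric of non-negative curvature on $M$.
\end{proof}

\section{Proof of theorem C and quotients of simple groups}\label{sec3}

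The non-formality argument above has a slightly more general form.

\begin{lemma}\label{lemma}
Let $M$ be a simply-connected closed manifold with $\chi(M)=0$. Let $P$ be the direct sum of the groups $H^j(M)$ over all odd $j$ with $\pi_j(M)\otimes\qq\neq 0$. If $P=0$, or if $\dim P=1$ and $\dim M$ is even, then $M$ is not formal.
\end{lemma}

\begin{proof}[\textsc{Proof}]
A quasi-isomorphism $(\Lambda V,\dif)\to(H^*(M),0)$ is surjective and maps $V^{\mathrm{odd}}$ into $P$. Formality therefore gives $H^{\mathrm{odd}}(M)=P\cdot H^{\mathrm{even}}(M)$. This space is non-zero because $\chi(M)=0$, so $P\neq 0$. If $P=\qq z$, any product of two odd classes is a multiple of $z^2=0$. In even dimensions this contradicts Poincar\'e duality.
\end{proof}

The next construction follows two ideas of Amann \cite[theorem B and proposition A]{Ama}: pass to a circle bundle whose Euler class is a K\"ahler class, and then enlarge the group. The lemma replaces both of those results, and using general flag manifolds removes the need for a table of residues.

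\begin{proof}[\textsc{Proof of theorem \ref{theoC}}]
Let $n\geq 7$ and $0\leq h\leq n-1$. We claim that there is a partition $n=n_1+\dots+n_s$ with $s\geq 2$ and $\sum\binom{n_i}{2}=h$. Write $h=3a+b$ with $b\in\{0,1,2\}$, and take $a$ parts equal to $3$ and $b$ parts equal to $2$. Their sum is $h+b$, which is at most $n$ if $h\leq n-2$. If $h=n-1$, then $a\geq 2$, and we replace two parts equal to $3$ by one equal to $4$. This preserves $\sum\binom{n_i}{2}$ and lowers the sum of the parts by two. In either case we fill up with parts equal to $1$. As no part exceeds $4$, we have $s\geq 2$.

Put $L=\mathbf{S}(\U(n_1)\times\dots\times\U(n_s))$. Then $F=\SU(n)/L$ is a manifold of flags $W_1\subset\dots\subset W_s=\cc^n$. Its cohomology lies in even degrees, and its complex dimension is
\[
m=\binom n2-h\geq\binom{n-1}{2}\geq 2n+1 .
\]
Let $K\subset L$ be the kernel of the character $\prod_{i<s}\det(A_i)^{s-i}$. It is connected, since the exponent of $\det(A_{s-1})$ is one. Hence
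\[
E=\SU(n)/K\qquad\text{and}\qquad E'=\SU(n+1)/K
\]
are simply-connected. They are the total spaces of fibre bundles
\[
\s^1\hookrightarrow E\to F\qquad\text{and}\qquad E\hookrightarrow E'\to\s^{2n+1},
\]
so both have Euler characteristic zero. Since Lie groups have no rational homotopy in even degrees, the odd rational homotopy of $E$ and $E'$ is a quotient of that of $\SU(n)$ and $\SU(n+1)$ respectively. It therefore lies in degrees at most $2n+1$.

The first bundle is the unit circle bundle of $\bigotimes_{i<s}\det W_i$. The dual of this line bundle defines the Pl\"ucker--Segre embedding of $F$, so the Euler class is minus a K\"ahler class. By the Hard-Lefschetz theorem, multiplication by it is injective on $H^i(F)$ for $i<m$. The Gysin sequence now gives $H^j(E)=0$ for all odd $j\leq m$, and in particular for all odd $j\leq 2n+1$. Thus $P=0$ for $E$. The Wang sequence
\[
H^{j-2n-1}(E)\to H^j(E')\to H^j(E)
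\]
then gives $\dim P\leq 1$ for $E'$. As
\[
\dim E=2m+1\qquad\text{and}\qquad\dim E'=2(m+n+1),
\]
lemma \ref{lemma} shows that neither space is formal.

For fixed $n$, the number $m$ takes all values from $\binom{n-1}{2}$ to $\binom n2$. Hence $m+n+1$ takes all values from $\binom n2+2$ to $\binom{n+1}{2}+1$. Letting $n\geq 7$ vary, we obtain every odd dimension from $31$ on and every even dimension from $46$ on.
\end{proof}

\appendix
\section{Dimensions eight and ten}

\begin{proof}[\textsc{Proof of theorem \ref{theoD}}]
Simply-connected closed manifolds of dimension at most six are formal \cite{NM78}. In view of theorem \ref{theoB}, only dimensions eight and ten remain.

\emph{Dimension eight.} This case is a routine consequence of known results; see \cite{Her} for a study of elliptic manifolds in this range. Let the minimal model of a simply-connected elliptic closed $d$-manifold have even generators of degrees $2a_1\geq\dots\geq 2a_q$ and odd generators of degrees $2b_1-1\geq\dots\geq 2b_p-1$. By \cite{Hal77,FH79} we have $p\geq q$, $b_i\geq 2a_i$ for $i\leq q$, and
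\[
d=\sum_{i\leq p}(2b_i-1)-\sum_{i\leq q}(2a_i-1),
\]
and the manifold is formal if $p=q$.

For $d=8$ it follows that $p-q$ is even and that $8\geq\sum 2a_i+3(p-q)$. If $p>q$, the degrees of the generators are therefore $(3,5)$ or $(2,3,3,3)$. The only minimal models with these degrees and finite-dimensional cohomology are those of $\s^3\times\s^5$ and $\s^2\times\s^3\times\s^3$, which are formal.

\emph{Dimension ten.} Let $G=\SU(2)^4$, $r=2$, and let $M=G/T$ be given by the characters $x_1$, $x_2$, $x_1+x_2$, $x_1-x_2$. Their squares satisfy exactly one linear relation up to scale, so $\dim H^3(M)=1$. By lemma \ref{lemma}, $M$ is not formal.

Suppose that $M\simeq X\times Y$ with closed manifolds of positive dimension. The proof of \eqref{factor} did not use the independence of the squares, so we may assume $H^2(Y)=0$. The minimal model of $Y$ is then generated in degree three, hence is the exterior algebra on $H^3(Y)$. As $\dim H^3(Y)\leq 1$, the manifold $Y$ has dimension three. Its orientation class pulls back to a non-zero class $u\in H^3(M;\ff_3)$ on which the Steenrod power $\mathcal P^1$ vanishes.

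Consider the Serre spectral sequence of $M\to\B T\to\B G$ over $\ff_3$. Here $H^*(\B G;\ff_3)=\ff_3[c_1,\dots,c_4]$, with $c_i$ of degree four restricting to $\ell_i^2$, so only the differentials $\dif_4,\dif_8,\dots$ can be non-zero. Since $H^3(\B T;\ff_3)=0$, the transgression $\dif_4$ maps $H^3(M;\ff_3)$ isomorphically onto the kernel of $H^4(\B G;\ff_3)\to H^4(\B T;\ff_3)$. The identity
\[
\sum\alpha_i\ell_i^2=(\alpha_1+\alpha_3+\alpha_4)x_1^2+(\alpha_2+\alpha_3+\alpha_4)x_2^2+2(\alpha_3-\alpha_4)x_1x_2
\]
shows that this kernel is spanned by $c=c_1+c_2+c_3+c_4$. Thus $u$ transgresses to $\pm c$, and
\[
E_8^{8,0}=H^8(\B G;\ff_3)\big/\,c\cdot H^4(\B G;\ff_3).
\]
Steenrod powers commute with transgression up to sign \cite[section 6.2]{McC01}. So $\mathcal P^1u=0$ forces $c$ to divide $\mathcal P^1c$. Restriction to the maximal torus of $G$ gives $\mathcal P^1c=2\sum c_i^2$. At the point $(1,-1,0,0)\in\ff_3^4$ the polynomial $c$ vanishes and $2\sum c_i^2$ does not. This contradiction shows that $M$ is irreducible.
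\end{proof}

\end{document}
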